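\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Monotonicity of Monge-Amp\`ere masses]{Monotonicity of non-pluripolar Monge-Amp\`ere masses by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Witt Nystr\"om's theorem that, on a compact K\"ahler manifold, a more singular $\theta$-psh function cannot have larger non-pluripolar Monge-Amp\`ere mass. The proof consists of one integration by parts with bounded functions, followed by dominated convergence. It treats all pseudoeffective classes and all comparable pairs of potentials at once.
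\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, and fix a smooth closed real $(1,1)$-form $\theta$. A function $\phi\in L^1(X)$ is \emph{quasi-psh} if it is locally the sum of a psh function and a smooth function. It is \emph{$\theta$-psh} if moreover $\theta_\phi:=\theta+dd^c\phi\geq 0$.

Building on the work of Bedford-Taylor \cite{BT82,BT87} and Guedj-Zeriahi \cite{GZ}, Boucksom-Eyssidieux-Guedj-Zeriahi \cite{BEGZ} attached to every $\theta$-psh function $\phi$ a finite positive measure $MA_\theta(\phi)$, its non-pluripolar Monge-Amp\`ere measure. For bounded $\phi$ the total mass is $\int_X\theta^n$. In general mass may be lost along the poles of $\phi$, and one wants to compare the losses for different potentials.

\begin{definition}
A $\theta$-psh function $\phi$ is \emph{less singular} than a $\theta$-psh function $\psi$ if $\psi\leq\phi+C$ for some constant $C$. They have \emph{the same singularity type} if each is less singular than the other.
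\end{definition}

The following result was proved in \cite[Thm.~1.16]{BEGZ} for potentials with small unbounded locus, and conjectured there in general. The conjecture was settled by Witt Nystr\"om \cite{WN}.

\begin{theorem}\label{main}
If $\phi$ and $\psi$ are $\theta$-psh and $\phi$ is less singular than $\psi$, then
$$\int_X MA_\theta(\phi)\geq\int_X MA_\theta(\psi).$$
\end{theorem}

As in \cite{BEGZ,WN}, a comparison principle follows.

\begin{corollary}\label{comp}
Under the same hypotheses,
$$\int_{\{\phi<\psi\}}MA_\theta(\psi)\leq\int_{\{\phi<\psi\}}MA_\theta(\phi).$$
\end{corollary}

The purpose of this note is to give a direct proof of Theorem \ref{main}. After normalizing so that $\theta\leq\omega$ and $\psi\leq\phi\leq0$, we test $MA_\theta(\phi)-MA_\theta(\psi)$ against the cut-off function $\chi_k=\max(1+\psi/k,0)$. Both potentials are bounded on the support of $\chi_k$, so we can move $dd^c$ from $\phi-\psi$ onto $\chi_k$. On this support
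$$dd^c\chi_k\geq-\frac{\omega}{k}\qquad\text{and}\qquad 0\leq\frac{\phi-\psi}{k}\leq 1-\chi_k.$$
Hence the result is at least $-\int_X(1-\chi_k)\,d\mu$, where $\mu$ is a fixed finite measure that does not charge pluripolar sets (Proposition \ref{key}). This lower bound tends to zero as $k\to\infty$.

\subsection{Related work}

The proof in \cite{WN} reduces the theorem to the case of small unbounded locus by a construction on $X\times\mathbb{P}^N$, with $N\to\infty$. Darvas-Di Nezza-Lu \cite{DDL} extended the theorem to mixed products. Vu \cite{Vu1} extended it to products of any degree, using his theory of relative non-pluripolar products. Lu-Nguyen \cite{LN} gave a proof for K\"ahler $\theta$ based on the slope of the Monge-Amp\`ere energy.

The shortest earlier proofs that we know of are those of Lu \cite[Lemma~2.1]{Lu} (see also \cite[\S3.1]{DDLs}) and Dang-Do-Pham \cite[\S3]{DDP}. For general $\theta$ both take three steps.
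\begin{enumerate}
\item For K\"ahler or semipositive $\theta$, potentials of the same singularity type are shown to have equal mass. This is done by rescaling one potential, taking a maximum with the other, and passing to the limit in both the truncation level and the scaling factor. (For $\theta\geq0$, this step of \cite{DDP} already gives the inequality.)
\item The equality is extended to general $\theta$ by comparing the masses for $\theta+t\omega$ as polynomials in $t$.
\item The inequality is deduced by applying the equality to $\max(\phi-C,\psi)$ and letting $C\to\infty$. This uses the lower semicontinuity of non-pluripolar products under convergence in capacity \cite[Thm.~2.3]{DDL}.
\end{enumerate}
The proof below has no rescaling, no reduction to a positive form or to equal singularity types, and no semicontinuity theorem. Its only limit is taken under the integral sign, against fixed measures. Besides integration by parts for bounded functions, it uses only the facts that go into the definition of $MA_\theta$.

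The individual devices are not new. Quasi-psh cut-offs are classical in extension problems for currents \cite{Sib}, and they are used in \cite{BEGZ} to show that non-pluripolar products are closed. The closest antecedent is the work of Vu. He uses cut-offs of exactly the form $\chi_k$ to prove an integration by parts formula for bounded differences of quasi-psh functions \cite[Thm.~2.6]{Vu2}. He also exploits the lower bound on their $dd^c$ in \cite[Prop.~3.2]{Vu3}, where monotonicity is taken as known. Dominated convergence is applied to $\psi/k$ on $\{\psi>-k\}$ in \cite[\S3.1]{LN}. What we add is the observation that, once both derivatives fall on $\chi_k$, the \emph{sign} of $\phi-\psi$ can take the place of its boundedness, so that the inequality comes out directly.

\section{Preliminaries}

We recall two standard facts. Neither involves a comparison of singularities.

\subsection*{Bounded potentials}
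Let $\theta_i$ be smooth closed real $(1,1)$-forms and $u_i$ bounded quasi-psh functions. The Bedford-Taylor product
$$(\theta_1+dd^cu_1)\wedge\dots\wedge(\theta_p+dd^cu_p)$$
is defined even if the factors are not positive: write each factor as $(A\omega+\theta_i+dd^cu_i)-A\omega$ with $A$ large, and expand. The product is symmetric and multilinear, and it is a difference of closed positive currents. If $S$ is a sum of such products with $p=n-1$, and $f,g$ are differences of bounded quasi-psh functions, then
\begin{equation}\label{ibp}
\int_X f\,dd^cg\wedge S=\int_X g\,dd^cf\wedge S.
\end{equation}
For smooth data this is Stokes' theorem. The general case follows by decreasing regularization \cite{BK} and the convergence theorem of \cite{BT82}. It is also the bounded case of \cite[Thm.~1.14]{BEGZ}.

\subsection*{Non-pluripolar products}
The plurifine topology is the coarsest one for which all local psh functions are continuous. In particular $\{f>g\}$ is plurifine open whenever $f$ and $g$ are quasi-psh.

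Let $T_i=\theta_i+dd^c\phi_i$, $1\leq i\leq n$, be closed positive currents. Their non-pluripolar product $\langle T_1\wedge\dots\wedge T_n\rangle$ is a \emph{finite positive measure that does not charge pluripolar sets} \cite[Def.~1.1, Props.~1.4 and~1.6]{BEGZ}. It is computed as follows. If $O$ is a plurifine open Borel set, and $u_i$ are bounded quasi-psh functions with $u_i=\phi_i$ on $O$, then
\begin{equation}\label{loc}
\mathbf{1}_O\langle T_1\wedge\dots\wedge T_n\rangle=\mathbf{1}_O\,(\theta_1+dd^cu_1)\wedge\dots\wedge(\theta_n+dd^cu_n).
\end{equation}
By definition, $MA_\theta(\phi):=\langle\theta_\phi^n\rangle$.

Formula \eqref{loc} is a restatement of the definition in \cite{BEGZ}. Indeed, in a chart where $\theta_i=dd^ch_i$, the non-pluripolar product is defined to equal $\bigwedge_i dd^c\max(h_i+\phi_i,-l)$ on $O_l:=\bigcap_i\{h_i+\phi_i>-l\}$. The sets $O_l$ cover $O$ in the chart, and $\max(h_i+\phi_i,-l)=h_i+u_i$ on $O\cap O_l$. Now Bedford-Taylor products of locally bounded psh functions are local in the plurifine topology \cite[Cor.~4.3]{BT87}, \cite[\S1.2]{BEGZ}. By multilinearity the same holds for locally bounded quasi-psh functions, which gives \eqref{loc}.

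Finiteness is equally elementary. By multilinearity, enlarging the forms $\theta_i$ can only increase the product, so we may take them all to be one K\"ahler form $\omega'$. Then \eqref{loc} with $u_i=\max(\phi_i,-l)$ and Stokes' theorem bound the mass of $\bigcap_i\{\phi_i>-l\}$ by $\int_X(\omega')^n$, for every $l$.

\section{A cut-off estimate}

\begin{proposition}\label{key}
Assume that $\theta\leq\omega$, and let $\psi\leq\phi\leq0$ be $\theta$-psh. For $k>0$ put
$$\chi_k:=\max(1+\psi/k,0),\qquad \mu:=\sum_{j=0}^{n-1}\langle\omega\wedge\theta_\phi^j\wedge\theta_\psi^{n-1-j}\rangle.$$
Then
\begin{equation}\label{est}
\int_X\chi_k\,MA_\theta(\phi)-\int_X\chi_k\,MA_\theta(\psi)\geq-\int_X(1-\chi_k)\,d\mu.
\end{equation}
\end{proposition}

\begin{proof}
Write $\chi=\chi_k$. Since $\psi$ and the constants are $\omega$-psh, the functions
$$k\chi=\max(\psi+k,0),\qquad u:=\max(\phi,-2k),\qquad v:=\max(\psi,-2k)$$
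are bounded and $\omega$-psh, where for $u$ we use that $\phi$ is $\omega$-psh too. With $S:=\sum_{j=0}^{n-1}\theta_u^j\wedge\theta_v^{n-1-j}$ we have $\theta_u^n-\theta_v^n=dd^c(u-v)\wedge S$. Hence \eqref{ibp} gives
\begin{equation}\label{one}
\int_X\chi\,(\theta_u^n-\theta_v^n)=\int_X(u-v)\,dd^c\chi\wedge S.
\end{equation}
The function $\chi$ vanishes on the open set $\{\psi<-k\}$, so both integrals may be taken over $K:=\{\psi\geq-k\}$.

The set $K$ is contained in the plurifine open set $\{\psi>-2k\}$, on which $u=\phi$ and $v=\psi$. By \eqref{loc} we therefore have, as measures on $K$,
$$\theta_u^n=MA_\theta(\phi),\qquad\theta_v^n=MA_\theta(\psi),\qquad\omega\wedge S=\mu,$$
and
$$(\omega+k\,dd^c\chi)\wedge S=\sum_{j=0}^{n-1}\langle(\omega+k\,dd^c\chi)\wedge\theta_\phi^j\wedge\theta_\psi^{n-1-j}\rangle\geq0.$$
Thus the left side of \eqref{one} is the left side of \eqref{est}, and $dd^c\chi\wedge S\geq-\mu/k$ on $K$. On $K$ we also have
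$$0\leq u-v=\phi-\psi\leq-\psi=k(1-\chi).$$
So the right side of \eqref{one} is at least $-\int_K(1-\chi)\,d\mu\geq-\int_X(1-\chi)\,d\mu$.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{main}]
Multiplying $\omega$ by a large constant and subtracting constants from $\phi$ and $\psi$, we may assume that $\theta\leq\omega$ and $\psi\leq\phi\leq0$. We have $0\leq\chi_k\leq1$, and $\chi_k\to1$ pointwise outside the pluripolar set $\{\psi=-\infty\}$. The three measures in \eqref{est} are finite, independent of $k$, and do not charge this set. Letting $k\to\infty$ in \eqref{est}, dominated convergence gives
\[\int_XMA_\theta(\phi)-\int_XMA_\theta(\psi)\geq0.\qedhere\]
\end{proof}

For completeness we recall how the corollary follows. The argument is that of \cite[Cor.~2.3, Rem.~2.4]{BEGZ}.

\begin{proof}[Proof of Corollary \ref{comp}]
For $\epsilon>0$ the function $w:=\max(\phi,\psi-\epsilon)$ has the same singularity type as $\phi$. By Theorem \ref{main}, $MA_\theta(w)$ and $MA_\theta(\phi)$ have the same total mass. By plurifine locality \cite[Prop.~1.4]{BEGZ}, $MA_\theta(w)$ equals $MA_\theta(\phi)$ on $\{\phi>\psi-\epsilon\}$ and $MA_\theta(\psi)$ on $\{\phi<\psi-\epsilon\}$. Hence
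$$\int_{\{\phi<\psi-\epsilon\}}MA_\theta(\psi)\leq\int_{\{\phi\leq\psi-\epsilon\}}MA_\theta(w)=\int_{\{\phi\leq\psi-\epsilon\}}MA_\theta(\phi).$$
Up to a pluripolar set, $\{\phi\leq\psi-\epsilon\}$ is contained in $\{\phi<\psi\}$. It remains to let $\epsilon\to0$.
\end{proof}

\begin{remark}
The same computation gives the mixed version of Darvas-Di Nezza-Lu \cite{DDL}, without polarization. Let $T_i=\theta_i+dd^c\phi_i$ and $T_i'=\theta_i+dd^c\psi_i$ be positive, normalized so that $\psi_i\leq\phi_i\leq0$ and $\sum_i\theta_i\leq\omega$. Put $\psi:=\sum_i\psi_i$, and define $\chi_k$ and $K$ from $\psi$ as before. Let $u_i:=\max(\phi_i,-2k)$, $v_i:=\max(\psi_i,-2k)$ and
$$S_i:=\bigwedge_{j<i}(\theta_j+dd^cu_j)\wedge\bigwedge_{j>i}(\theta_j+dd^cv_j).$$
Then
$$\bigwedge_i(\theta_i+dd^cu_i)-\bigwedge_i(\theta_i+dd^cv_i)=\sum_i dd^c(u_i-v_i)\wedge S_i.$$
On $\{\psi>-2k\}$ we have $u_i=\phi_i$ and $v_i=\psi_i$, and on $K$ we have $0\leq u_i-v_i\leq-\psi=k(1-\chi_k)$. Treating each summand as in Proposition \ref{key}, we obtain \eqref{est} for the two mixed products, with
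$$\mu=\sum_i\langle\omega\wedge T_1\wedge\dots\wedge T_{i-1}\wedge T'_{i+1}\wedge\dots\wedge T'_n\rangle.$$
Letting $k\to\infty$ yields $\int_X\langle T_1\wedge\dots\wedge T_n\rangle\geq\int_X\langle T_1'\wedge\dots\wedge T_n'\rangle$.
\end{remark}

\end{document}
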